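# Torsors over extremal fields, and diophantine non-conjugacy over $\mathbb F_q(\!(t)\!)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K=\mathbb F_q(\!(t)\!)$. It is not known whether the complement of a diophantine set over $K$ is always diophantine. We prove that it is for the image of any family of torsors under affine algebraic groups. The groups may vary in the family and need not be smooth. In particular, for any action of an affine algebraic group $H$, the relation "$x$ and $y$ are not conjugate under $H(K)$" is diophantine. The proof rests on a smoothening theorem for group schemes over extremal valuation rings of arbitrary rank, and uses no resolution of singularities. The question for arbitrary families of varieties is not settled here.

**Contents**

1. Introduction
2. Extremal fields and smooth models: reminders and complements
3. A smoothening theorem
4. The case of a unipotent group
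5. Proof of Theorems 1.2 and 1.3
6. Examples and complements

## 1. Introduction

### 1.1. Notation

Let $p$ be a prime, $q$ a power of $p$, and $K=\mathbb F_q(\!(t)\!)$. If $Y$ is a $K$-variety, a subset of $Y(K)$ is *diophantine* if it is the image of $Z(K)$ for some morphism of $K$-varieties $Z\to Y$. Over $\mathbb R$ and $\mathbb Q_p$, diophantine sets are closed under complement, because these fields are model complete. The corresponding statement for $K$ is part of the long-standing problem of describing its first-order theory [K2, Open problems 8 and 10].

A valued field $(E,v)$ with valuation ring $\mathcal O$ is *extremal* if, for every $f\in E[X_1,\dots,X_n]$, the function $v\circ f$ attains a maximum, possibly $\infty$, on $\mathcal O^n$. This is an elementary property, and $K$ has it [AKP]. Kuhlmann asks whether every extremal field is existentially closed in its maximal immediate extensions [K2, Open problem 13].

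Throughout, $E$ is an extremal field of characteristic $p$ with perfect residue field $k$ and with a *uniformizer* $t$, that is, an element of least positive value. We write $v(t)=1$. The rank of $v$ is arbitrary.

**1.1.1. Definition.** A valued field extension $L/E$ is *mild* if $t$ is a uniformizer of $L$ and $k$ is existentially closed in the residue field of $L$. The valuation ring of $L$ is then denoted by $V$.

Immediate extensions are mild. Our main result answers the complement question for torsors.

**1.2. Theorem.** *Let $f:X\to Y$ be a morphism of $K$-varieties. Suppose that, for every point $y$ of the scheme $Y$, the fibre $X_y$ is empty or is a torsor under an affine algebraic $\kappa(y)$-group. Then $Y(K)\smallsetminus f(X(K))$ is diophantine.*

We deduce it from the following transfer principle.

**1.3. Theorem.** *Let $L/E$ be a mild extension and $G$ an affine algebraic $E$-group. The map $\mathrm H^1(E,G)\to \mathrm H^1(L,G)$ is injective in each of the following cases:*

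1. *$G^\circ$ is unipotent;*
2. *$E$ and $L$ are elementarily equivalent to $K$ as valued fields.*

### 1.4. Outline of the proof

The difficulty lies in unipotent groups, whose $\mathrm H^1$ over $K$ is usually infinite. For such a group we solve the equations of the torsor one at a time, modulo an element of $\mathcal O$. Each equation has the form $\chi(x)\equiv b$, where $x$ ranges over a smooth $\mathcal O$-group and $\chi$ is additive modulo integral functions. To pass to the next equation we need a smooth model of the kernel of $\chi$.

Néron's smoothening process does not terminate when the rank is greater than one. We replace it by a minimization among lattices in a finite-dimensional space of functions. Extremality provides a minimal lattice. This lattice defines a smooth model, and a point of the kernel outside that model, even over $L$, would produce a smaller lattice.

A central torus is reduced to the unipotent case by Weil restriction along Frobenius. The general case then follows from the structure of pseudo-reductive groups.

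### 1.5. Application to orbits

Let an affine algebraic $K$-group $H$ act on a $K$-variety $S$. The non-empty fibres of
$$H\times S\to S\times S,\qquad (h,x)\mapsto(x,hx),$$
are torsors under the stabilizers. By Theorem 1.2, *the set of pairs $(x,y)\in S(K)^2$ with $y\notin H(K)x$ is diophantine.* No assumption is made on the stabilizers.

For example, for each $n$, non-isomorphism of two $n$-dimensional $K$-algebras, associative or not, is a diophantine condition on their structure constants. The same holds for inequivalence of two forms of given degree in $n$ variables.

### 1.6. Plan of the article

Section 2 collects preliminaries, and Section 3 contains the smoothening theorem. Case (1) of Theorem 1.3 is proved in Section 4. Case (2) and Theorem 1.2 are proved in Section 5. Section 6 discusses the hypotheses.

**1.6.1. Remark (earlier work).** Kuhlmann [K1] found that additive polynomials obstruct the naive axiomatization of $K$. Their images have an optimal approximation property over $K$ [DK], and over extremal fields [AK]. These results concern commutative unipotent groups and are the closest predecessors of Theorem 1.3. For commutative groups over $K$ there is also Rosengarten's duality theorem [Ro]. For a constant group, the image of a torsor is locally closed by [GGM].

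The existential theory of $K$ is decidable without a constant for $t$ [AF]. With that constant it is decidable under resolution hypotheses [DS], [ADF]; see [PS, Remark 2] for a recently announced proof of resolution. These results treat one system of equations at a time, and do not give a formula for non-solvability in terms of parameters.

### 1.7. Conventions

A *variety* is a scheme of finite type over a field, and an *algebraic group* is a group scheme of finite type over a field. Cohomology is fppf cohomology. Weil restriction is denoted by $\mathrm R$. A *lattice* in a finite-dimensional $E$-vector space is a finitely generated $\mathcal O$-submodule that spans it. Lattices are free, and any two have a common diagonalizing basis. Differentials are taken relative to $\mathcal O$.

## 2. Extremal fields and smooth models: reminders and complements

### 2.1. Extremal fields

A non-trivially valued extremal field is henselian and defectless, and its value group is divisible or a $\mathbb Z$-group [AK]. Here $vE$ is therefore a $\mathbb Z$-group. Since $k$ is perfect, $1,t,\dots,t^{p-1}$ is a basis of $E$ over $E^p$.

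In any valued field with uniformizer $t$ we have, for $N\ge1$,
$$v\Big(\sum_{j=0}^{N-1}t^ja_j^N\Big)=\min_j\,\big(j+Nv(a_j)\big),\tag{2.1.1}$$
because the non-zero terms have distinct values. In particular, the sum is integral if and only if all the $a_j$ are. Thus $\mathcal O=\bigoplus_{j<p}t^j\mathcal O^p$.

**2.1.2. Lemma.** *Let $f_1,\dots,f_l,g_1,\dots,g_m\in E[X_1,\dots,X_n]$. Suppose that*
$$\Sigma=\{x\in\mathcal O^n: f_i(x)\in\mathcal O\text{ for all }i\}$$
*is non-empty. Then $\min_j v(g_j(x))$ attains a maximum on $\Sigma$.*

*Proof.* After multiplying the $g_j$ by a common constant, we may assume that their coefficients lie in $\mathcal O$. On $\mathcal O^n\times\mathcal O^l$ put
$$\mu(x,z)=\min_{i,j}\{v(f_i(x)-z_i),\ v(g_j(x))\}.$$
Combine these $N=l+m$ polynomials into one as in (2.1.1). Its value lies between $N\mu$ and $N\mu+N-1$, so extremality shows that $\mu$ attains a maximum, say at $(x_0,z_0)$. For $x\in\Sigma$ we have $\mu(x,f(x))=\min_jv(g_j(x))\ge0$. Hence $x_0\in\Sigma$, and $x_0$ has the required property. $\square$

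**2.1.3. Lemma.** *Let $L/E$ be mild and $E'/E$ finite. Then $L'=L\otimes_EE'$ is a field, and $E'$ and $L'$ have a common uniformizer. If $E$ and $L$ have the same residue field, so do $E'$ and $L'$. In particular, $L/E$ is regular.*

*Proof.* Write $[E':E]=ef$, where $e$ is the ramification index and $f$ the residue degree. As $vE$ is a $\mathbb Z$-group, $vE'=vE+\frac1e\mathbb Z$. The class of $1/e$ modulo $vL$ has order $e$, and the residue extension of $L/E$ is regular. So any valued compositum $LE'$ has ramification index at least $e$ and residue degree at least $f$ over $L$. Its degree is at most $ef$, so equality holds throughout, and the assertions follow. $\square$

### 2.2. Integral functions

Let $\mathcal U=\operatorname{Spec}A$ be a smooth $\mathcal O$-scheme with irreducible generic fibre and non-empty special fibre. Put $A_E=A\otimes_{\mathcal O}E$.

The local ring at a generic point $\eta$ of the special fibre is essentially étale over a Gauss valuation ring. It is therefore a valuation ring with value group $vE$. Let $w_\eta$ be its valuation. We call $f\in A_E$ *integral* if $w_\eta(f)\ge0$ for every such $\eta$.

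**2.2.1. Lemma.**

1. *A function is integral if and only if it is regular on a neighbourhood of the special fibre.*
2. *The integral elements of a finite-dimensional subspace $W\subset A_E$ form a lattice $W^\circ$, and $W^\circ/tW^\circ\to A/tA$ is injective.*

*Proof.* (1) Let $z$ be a point of the special fibre, lying on the component with generic point $\eta$. Write $f=g/s$ with $g\in A$ and $s\in\mathcal O$. If $w_\eta(f)\ge0$, then $ug\in s\mathcal O_{\mathcal U,z}$ for some $u\in\mathcal O_{\mathcal U,z}$ that is non-zero modulo $t$. This $u$ is a non-zero-divisor on the special fibre, hence also modulo $s$ by [EGA, 11.3.7]. So $f$ is regular at $z$. The converse is clear.

(2) Fix $\eta$. Lift a closed point $z$ of its component to a section over a finite unramified extension $\mathcal O'$ of $\mathcal O$. Expand functions in étale coordinates along this section. If $w_\eta(f)=v(c)$, then $f/c$ is regular at $z$ and has non-zero reduction. Hence $w_\eta(f)$ is the least value of a Taylor coefficient of $f$.

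Choose a basis $f_1,\dots,f_r\in A$ of $W$. All these data descend to a noetherian subring $R\subset\mathcal O'$. The vectors of Taylor coefficients of $(f_1,\dots,f_r)$ lie in $R^r$, so finitely many of them generate the others. Thus $w_\eta|_W$ is the minimum of the values of finitely many linear forms. Using a basis of $\mathcal O'$ over $\mathcal O$, we may take these forms over $E$. They have no common non-trivial zero, so $W^\circ$ is a lattice.

Finally, if $f\in W^\circ$ has zero reduction, then $f/t$ is integral. $\square$

Integral functions therefore take values in $V$ on $\mathcal U(V)$. We likewise call a differential form integral if it is regular near the special fibre.

### 2.3. Extracting $p$-th roots

We keep the notation of 2.2. Assertion (3) below is the familiar contraction of degrees by Cartier operators; compare [An].

**2.3.1. Lemma.** *There are additive maps $\pi_0,\dots,\pi_{p-1}:A_E\to A_E$ with the following properties.*

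1. *The map $\pi(f)=\sum_jt^j\pi_j(f)^p$ is $E$-linear.*
2. *If $df$ is integral, then $f-\pi(f)$ is integral.*
3. *Every element of $A_E$ lies in a finitely generated $\mathcal O$-submodule stable under all the $\pi_j$.*

*Proof.* The image of the relative Frobenius is $A^\flat=\bigoplus_{j<p}t^jA^p$. The sum is direct by (2.1.1) applied to $w_\eta$. The ring $A$ is finite locally free over $A^\flat$. A local basis consists of the monomials $z^\alpha$, with $0\le\alpha_i<p$, in étale coordinates.

Choose an $A^\flat$-linear retraction $\pi:A\to A^\flat$ and extend it $E$-linearly. This defines the $\pi_j$ and gives (1). We also have $\pi_j(b^pf)=b\,\pi_j(f)$.

For (2), write locally $f=\sum f_\alpha z^\alpha$ in the above basis. If $df$ is integral, then $f_\alpha$ is regular for every $\alpha\neq0$. Hence so is
$$f-\pi(f)=\sum_{\alpha\ne0}f_\alpha\big(z^\alpha-\pi(z^\alpha)\big).$$

For (3), choose algebra generators $x_1,\dots,x_n$ of $A$. Let $A_d$ be the $\mathcal O$-span of the monomials of degree at most $d$. The finitely many elements $\pi_j(t^ix^\gamma)$, with $i<p$ and all $\gamma_\nu<p$, lie in some $A_c$. Therefore $\pi_j(A_d)\subset A_{\lfloor d/p\rfloor+c}$, which is contained in $A_d$ for large $d$. For $0\ne s\in\mathcal O$ we have $\pi_j(f/s)=\pi_j(s^{p-1}f)/s$. So $s^{-1}A_d$ is stable for large $d$, and these modules exhaust $A_E$. $\square$

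## 3. A smoothening theorem

In this section $\mathcal Q=\operatorname{Spec}A$ is a smooth affine $\mathcal O$-group scheme with connected generic fibre of dimension $n$.

**3.1. Definition.** A function $m\in A_E$ is a *quasi-character* if
$$\delta m(x,y)=m(xy)-m(x)-m(y)$$
is integral on $\mathcal Q\times\mathcal Q$.

A quasi-character $m$ induces a homomorphism $\mathcal Q(V)\to L/V$, and the function $m(x^{-1})+m(x)$ is integral.

Let $\omega$ be the free $\mathcal O$-module of left-invariant $1$-forms. Let $D(m)\in\omega\otimes E$ be the invariant form that agrees with $dm$ at the identity. Differentiating $\delta m$ with respect to $y$ at $y=1$ shows that
$$dm-D(m)\ \text{ is integral.}\tag{3.1.1}$$

**3.2. Theorem.** *Let $\chi$ be a quasi-character of $\mathcal Q$. There is a smooth affine $\mathcal O$-group scheme $\mathcal Q'=\operatorname{Spec}A'$, with the same generic fibre and with $A[\chi]\subset A'$, such that for every mild extension $L/E$,*
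$$\mathcal Q'(V)=\{x\in\mathcal Q(V):\chi(x)\in V\}.$$

When $vE=\mathbb Z$, this follows from group smoothening [BLR, §7.1].

### 3.3. Proof of Theorem 3.2: closed lattices

By 2.3.1, $\chi$ lies in a finitely generated module $M\subset A_E$ stable under the $\pi_j$. Let $\mathcal P$ be the module of quasi-characters in $M$. It is finitely generated, by 2.2.1(2) applied to the space $\delta(EM)$. So it is a lattice in $W=E\mathcal P$, and so is
$$\mathcal P_0=\{m\in\mathcal P:D(m)\in\omega\}.$$
By (3.1.1) and 2.3.1(2),
$$m-\sum_jt^j\pi_j(m)^p\ \text{ is integral for every } m\in\mathcal P_0.\tag{3.3.1}$$
Applying $\delta$, we find that $\sum_jt^j(\delta\pi_j(m))^p$ is integral. By (2.1.1), each $\pi_j(m)$ is a quasi-character. Thus $\pi_j(\mathcal P_0)\subset\mathcal P$.

Fix $0\ne s\in\mathcal O$ with $s\mathcal P\subset A$. Call a lattice $\mathcal N$ *closed* if
$$s\mathcal P+\mathcal O\chi\subset\mathcal N\subset\mathcal P\qquad\text{and}\qquad\pi_j(\mathcal N\cap\mathcal P_0)\subset\mathcal N\ \text{ for all }j.$$
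We have just shown that $\mathcal P$ is closed.

**3.3.2. Lemma.** *There is a closed lattice that is minimal for inclusion.*

*Proof.* Use a basis $e_1,\dots,e_l$ of $\mathcal P$ to identify $W$ with $E^l$. The $e_i^p$ are linearly independent over $E$, and $\pi$ maps $W$ into their span. Let $\Pi$ be its matrix. Write $\mathcal P_0=\{x:B_0x\in\mathcal O^l\}$ with $B_0\in\mathrm{GL}_l(E)$.

Every lattice containing $s\mathcal P$ has the form
$$\mathcal N=\{x\in E^l:Bx\in s\mathcal O^l\},\qquad B\in\mathrm M_l(\mathcal O).$$
We express the remaining conditions in terms of $B$.

- We have $\chi\in\mathcal N$ if and only if $s^{-1}B\chi$ is integral.
- We have $\mathcal N\subset\mathcal P$ if and only if $(st)^{-1}(B'B-sI)$ is integral for some $B'\in\mathrm M_l(\mathcal O)$. In that case $v(\det B')$ is the value of the determinant of a basis of $\mathcal N$.
- Let $B^{(p)}$ be obtained from $B$ by raising its entries to the $p$-th power. By (2.1.1), all the $\pi_j(x)$ lie in $\mathcal N$ if and only if $s^{-p}B^{(p)}\Pi x$ is integral. The dual of $\mathcal N\cap\mathcal P_0$ is spanned by the rows of $s^{-1}B$ and of $B_0$. So the last condition of closedness says that
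$$\big(s^{-p}B^{(p)}\Pi-s^{-1}CB\big)B_0^{-1}$$
is integral for some $C\in\mathrm M_l(\mathcal O)$.

The triples $(B,B',C)$ satisfying these conditions form a non-empty set of the kind considered in 2.1.2. A triple that maximizes $v(\det B')$ gives a minimal closed lattice. $\square$

From now on, $\mathcal N$ is a minimal closed lattice.

**3.3.3. Lemma.** *Let $L/E$ be mild, and let $x\in\mathcal Q(V)$ satisfy $\chi(x)\in V$. Then $m(x)\in V$ for every $m\in\mathcal N$.*

*Proof.* Let $\rho\in vL\cup\{\infty\}$ be the minimum of $v(m(x))$ for $m\in\mathcal N$. It is attained on a basis. Suppose that $\rho<0$, so that $\rho\le-1$, and put
$$\mathcal N'=\{m\in\mathcal N:v(m(x))>\rho\}.$$
This is a proper submodule of $\mathcal N$. It contains $t\mathcal N$, so it is a lattice. It also contains $s\mathcal P$ and $\chi$.

Let $m\in\mathcal N'\cap\mathcal P_0$ and put $m_j=\pi_j(m)\in\mathcal N$. By (3.3.1) and (2.1.1),
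$$\min_j\big(j+p\,v(m_j(x))\big)\ \ge\ \min\{v(m(x)),0\}\ >\ \rho.$$
If $v(m_j(x))=\rho$ for some $j$, the left side is at most
$$p-1+p\rho=\rho+(p-1)(1+\rho)\le\rho,$$
which is impossible. So all the $m_j$ lie in $\mathcal N'$. Hence $\mathcal N'$ is closed, contradicting the minimality of $\mathcal N$. $\square$

### 3.4. Proof of Theorem 3.2: construction and conclusion

Choose a finite-dimensional subcoalgebra $W_1\subset A_E$ that contains $1$ and $W$ and is stable under the antipode. By the last assertion of 2.2.1(2),
$$(W_1\otimes W_1)^\circ=W_1^\circ\otimes W_1^\circ.$$
This module therefore contains the coproduct of every element of $W_1^\circ$, and it contains $\delta m$ for every $m\in\mathcal N$. It follows that
$$A'=A[W_1^\circ,\mathcal N]\subset A_E$$
is a Hopf $\mathcal O$-algebra. It is flat and finitely generated, hence finitely presented [RG, I.3.4.7]. Put $\mathcal Q'=\operatorname{Spec}A'$. Lemma 3.3.3 gives the required description of $\mathcal Q'(V)$. It remains to prove that $\mathcal Q'$ is smooth.

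Choose a basis $\omega_1,\dots,\omega_n$ of $\omega$ and non-zero elements $s_1,\dots,s_r\in t\mathcal O$ such that $D(\mathcal N)+\omega$ is generated by $\omega$ and the $\omega_i/s_i$, for $i\le r$. Choose $m_i\in\mathcal N$ with $D(m_i)\equiv\omega_i/s_i$ modulo $\omega$. Let $u_1,\dots,u_l$ be a basis of $\mathcal N\cap\mathcal P_0$. The $m_i$ and $u_\nu$ generate $\mathcal N$, and $s_im_i\in\mathcal N\cap\mathcal P_0$.

Since $\mathcal N$ is closed, (3.3.1) gives relations
$$s_im_i=y_i+F_i(m,u),\qquad u_\nu=g_\nu+F'_\nu(m,u).\tag{3.4.1}$$
Here $y_i$ and $g_\nu$ are integral functions. Each of $F_i$ and $F'_\nu$ has the form $\sum_jt^j\ell_j^p$, where the $\ell_j$ are linear forms over $\mathcal O$. Differentiating gives $dy_i=s_i\,dm_i$. By (3.1.1), this form equals $\omega_i$ on the special fibre.

Let $\mathcal Q^*$ be an open neighbourhood of the special fibre of $\mathcal Q$ on which the $y_i$, the $g_\nu$ and the elements of $W_1^\circ$ are regular. Regard the $m_i$ and $u_\nu$ as independent coordinates. Then (3.4.1) defines a closed subscheme
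$$\mathcal U\subset\mathcal Q^*\times\mathbb A^{r+l}.$$
On the special fibre, the differentials of its $r+l$ equations are $-\omega_i$ and $du_\nu-dg_\nu$. They are independent at every point. So $\mathcal U$ is smooth of relative dimension $n$ along its special fibre.

Now $\mathcal Q'\times_{\mathcal Q}\mathcal Q^*$ is an integral closed subscheme of $\mathcal U$, and its generic fibre has dimension $n$. Let $z$ be a point of its special fibre. The ring $\mathcal O_{\mathcal U,z}$ is a normal domain, since $\mathcal U$ is smooth over $\mathcal O$ at $z$. By the equality of dimensions, the prime ideal defining $\mathcal Q'$ in this ring is zero. Thus $\mathcal Q'$ is smooth at $z$.

Consequently the flat, finitely presented group scheme $\mathcal Q'$ is smooth along its unit section, and hence smooth. $\square$

**3.5. Corollary.** *Let $\chi$ be a quasi-character of $\mathcal Q$, let $b\in E$, and let $L/E$ be mild. If $\chi(x)-b\in V$ for some $x\in\mathcal Q(V)$, then $\chi(x_0)-b\in\mathcal O$ for some $x_0\in\mathcal Q(\mathcal O)$.*

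*Proof.* Choose $0\ne s\in t\mathcal O$ with $s(\chi-b)\in A$. By Hensel's lemma, $\mathcal Q(\mathcal O)\to\mathcal Q(\mathcal O/s)$ is surjective. Apply 2.1.2 to the solutions modulo $s$ of a system of equations for $\mathcal Q$. It shows that $\min\{v(\chi-b),0\}$ attains a maximum on $\mathcal Q(\mathcal O)$, say at $x_0$.

Suppose that $c=b-\chi(x_0)$ is not in $\mathcal O$. Then $\chi/c$ is a quasi-character, and its value at $x_0^{-1}x$ lies in $1+tV$. Apply Theorem 3.2 to $\chi/c$. The point $x_0^{-1}x$ belongs to $\mathcal Q'(V)$. So the equation $\chi/c=1$ has a solution on the special fibre of $\mathcal Q'$ over the residue field of $L$, and therefore over $k$.

Lift such a solution to $y\in\mathcal Q'(\mathcal O)$. Then $v(\chi(x_0y)-b)>v(c)$, contradicting the choice of $x_0$. $\square$

## 4. The case of a unipotent group

Fix a mild extension $L/E$.

### 4.1. Reductions valid for every affine group

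The isomorphisms between two $G$-torsors form a torsor under a form of $G$. In either case of Theorem 1.3 it therefore suffices to prove the following statement, for all the groups concerned:

$(*)$ *A $G$-torsor $X$ over $E$ that has an $L$-point has an $E$-point.*

We may assume that $G$ is smooth. Indeed, let $X^\natural$ and $G^\natural$ be the schematic closures of the points with separable residue field. This construction commutes with products and preserves points over separable extensions; see [CGP, C.4.1] and the subsection of [GGM] on the largest smooth subgroup. Since $L/E$ is separable, $X^\natural$ is a torsor under the smooth group $G^\natural$, and it has an $L$-point.

We may also assume that $G$ is connected. The $L$-point of the finite scheme $X/G^\circ$ is $E$-rational by 2.1.3, and we replace $X$ by the corresponding fibre.

Finally, torsors under split unipotent groups are trivial, so we may divide by the maximal split subgroup of the $E$-unipotent radical of $G$. This radical is then *wound*, that is, it contains no copy of $\mathbb G_a$ [CGP, B.3.4].

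**4.2. Lemma.** *Let $X$ be a torsor under a smooth connected wound unipotent $E$-group. Then $X(L)=X(V_E)$, where $V_E=V\otimes_{\mathcal O}E$.*

*Proof.* We use Tits' structure theory [CGP, B.1.7, B.1.13, B.3.3]. The group has a central series whose quotients are kernels of non-zero additive polynomials $\Phi:\mathbb G_a^m\to\mathbb G_a$. Moreover, the principal part $\sum c_iy_i^{p^{e_i}}$ of each $\Phi$ has no non-trivial zero over $E$. By induction, it suffices to show that $y\in L^m$ and $\Phi(y)\in V_E$ imply $y\in V_E^m$.

Put $e=\max e_i$. The condition on the principal part says that the elements $c_it^{jp^{e_i}}$, for $0\le j<p^{e-e_i}$, are linearly independent over $E^{p^e}$. It therefore persists over the separable closure of $E$, and by specialization over every separable extension.

The ring $V_E$ is the ring of a valuation $w$ that is trivial on $E$. Its residue field is separable over $E$, because $t$ is a uniformizer for the valuation induced on it by $v$.

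Suppose that $\min_ip^{e_i}w(y_i)<0$. Among the indices attaining the minimum, choose $i$ with $e_i$ largest. Divide $\Phi(y)$ by $y_i^{p^{e_i}}$ and reduce. This gives a non-trivial zero of the principal part in the residue field, a contradiction. $\square$

### 4.3. Proof of Theorem 1.3(1)

By 4.1, we may assume that $G$ is smooth, connected, unipotent and wound. Embed it in a group $N$ of upper unitriangular matrices. Since $\mathrm H^1(E,N)=1$, the torsor $X$ is the fibre of $N\to N/G$ over an $E$-point.

By Chevalley's theorem, $G$ is the stabilizer of a line in a representation of $N$. As $G$ has no non-trivial characters, it is the stabilizer of a vector $h$. Thus
$$X=\{g\in N:gh=h'\}$$
for some $E$-rational vector $h'$.

Let $x\in X(L)$. By 4.2, its entries lie in $V_E$. Conjugating the standard model of $N$ by a diagonal matrix over $E$, we obtain a smooth model $\mathcal Q_0$ with $x\in\mathcal Q_0(V)$. As a scheme, $\mathcal Q_0$ is an affine space over $\mathcal O$.

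Choose coordinates $z_1,\dots,z_l$ on the representation such that
$$z_i(gu)=z_i(u)+\sum_{j<i}a_{ij}(g)z_j(u).$$
After rescaling the $z_i$, we may assume that $a_{ij}\in\mathcal O[\mathcal Q_0]$. The functions $c_i(g)=z_i(gh-h)$ satisfy
$$\delta c_i(g,g')=\sum_{j<i}a_{ij}(g)c_j(g').\tag{4.3.1}$$

Fix $0\ne s\in\mathcal O$. We construct smooth models $\mathcal Q_i\to\mathcal Q_0$ and elements $g_i\in\mathcal Q_0(\mathcal O)$ such that $c_1/s,\dots,c_i/s$ are regular on $\mathcal Q_i$ and $g_i^{-1}x\in\mathcal Q_i(V)$. Start with $g_0=1$.

Suppose that $\mathcal Q_{i-1}$ and $g_{i-1}$ have been constructed. By (4.3.1), $\chi=c_i/s$ is a quasi-character of $\mathcal Q_{i-1}$. Let $\mathcal Q_i$ be the model given by Theorem 3.2. The value
$$b=\chi(g_{i-1}^{-1}x)=z_i(g_{i-1}^{-1}h'-h)/s$$
belongs to $E$. Corollary 3.5 gives $y\in\mathcal Q_{i-1}(\mathcal O)$ with $\chi(y)-b\in\mathcal O$. Put $g_i=g_{i-1}y$. Then $\chi(g_i^{-1}x)\in V$, so $g_i^{-1}x\in\mathcal Q_i(V)$.

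At the last step, all coordinates of $g_l^{-1}h'-h$ lie in $s\mathcal O$. Since $s$ was arbitrary, the function
$$g\longmapsto\min_iv\big(z_i(gh'-h)\big)$$
on $\mathcal Q_0(\mathcal O)$ has no upper bound in $vE$. It attains a maximum by 2.1.2, and this maximum must be $\infty$. Hence $X(E)\ne\emptyset$. $\square$

## 5. Proof of Theorems 1.2 and 1.3

In this section, $L/E$ is mild and both fields are elementarily equivalent to $K$. We transfer some classical theorems from local fields to the finite extensions of $E$ and $L$. Each becomes a first-order statement once the degrees of the field extensions, and the number and degrees of the defining polynomials, are bounded.

### 5.1. Two consequences of the theory of local fields

**5.1.1. Lemma.** *Let $E'/E$ be finite, let $L'=L\otimes_EE'$, and let $T$ be an $E'$-torus. The map $\mathrm H^i(E',T)\to\mathrm H^i(L',T)$ is bijective for $i=1$ and injective for $i=2$.*

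*Proof.* Over both fields, the central simple algebras of degree $d$ are the $d$ distinct cyclic algebras formed from the unramified extension of degree $d$ and the powers of a uniformizer. By 2.1.3, the map $\operatorname{Br}E'\to\operatorname{Br}L'$ is therefore bijective.

Let $\Gamma$ be the Galois group of a finite splitting field of $T$. By 2.1.3, it does not change on passing to $L'$. For $F=E'$ and $F=L'$, Tate–Nakayama duality [Mi, I.2] gives a bijection and an injection
$$\mathrm H^1(F,T)\xrightarrow{\ \sim\ }\operatorname{Hom}\big(\mathrm H^1(\Gamma,X^*(T)),\operatorname{Br}F\big),\qquad
\mathrm H^2(F,T)\hookrightarrow\operatorname{Hom}\big(X^*(T)^\Gamma,\operatorname{Br}F\big).$$
These statements transfer because they can be checked in each finite Galois splitting field. Both maps commute with restriction from $E'$ to $L'$, which proves the lemma. $\square$

**5.1.2. Lemma.** *Let $P$ be a smooth connected affine $L$-group. Suppose that there is a homomorphism $P\to\mathrm R_{L'/L}(G')$ that is bijective on $L$-points, where $L'$ is a finite reduced $L$-algebra and $G'$ is simply connected semisimple.*

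*Let $H\to P_1\to P$ be homomorphisms of affine algebraic groups. Suppose that $P_1\to P$ is smooth, and that $H\to P$ is a central extension whose kernel is killed by $p^e$. Then $P_1(L)\to P(L)$ is surjective.*

*Proof.* By transfer, we may assume that $L=K$. The bijection $P(K)\to G'(L')$ is then a homeomorphism, by the open mapping theorem.

The image $I$ of $P_1(K)$ is open. It contains the image of $H(K)$, which is the kernel of a homomorphism to an abelian group killed by $p^e$. So $I$ contains all commutators and all $p^e$-th powers.

Write $G'(L')$ as a product of groups of rational points of absolutely almost simple groups. The isotropic factors are perfect, by the Kneser–Tits property [PR]. An anisotropic factor is $\mathrm{SL}_1(D)$ for a division algebra $D$ [BT, §4]. The closure of its commutator subgroup is the first congruence subgroup, whose index is prime to $p$ [Ri]. Hence $I$ contains every factor. $\square$

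### 5.2. The case of a central torus

**5.2.1. Proposition.** *Statement $(*)$ holds if $G$ is smooth and connected and contains a central torus $T$ with $G/T$ unipotent.*

*Proof.* Choose a power $r$ of $p$ that kills the $p$-primary part of $\mathrm H^1(E,T)$. Put $E_0=E^r$ and $L_0=L^r$. The pair $(E_0,L_0)$ is isomorphic to $(E,L)$, and $L=E\otimes_{E_0}L_0$.

Let $T_0$ be the $E_0$-torus with the same character module as $T$. It is a central subgroup of $G_0=\mathrm R_{E/E_0}(G)$. The quotient $G_0/T_0$ is unipotent: it is an extension of $\mathrm R_{E/E_0}(G/T)$ by the smooth connected commutative group $\mathrm R_{E/E_0}(T)/T_0$, which is killed by $r$.

The $G_0$-torsor $X_0=\mathrm R_{E/E_0}(X)$ has an $L_0$-point. By Theorem 1.3(1), $X_0/T_0$ has an $E_0$-point, so $X_0$ is induced from a $T_0$-torsor. By adjunction, $X$ is induced from a class $\xi$ in the image of
$$\mathrm H^1(E_0,T_0)\to\mathrm H^1(E,T).$$
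On points over separable closures, the inclusion of $T_0$ in $T$ is a Galois-equivariant isomorphism, namely extraction of $r$-th roots, followed by the $r$-th power map. Thus $\xi\in r\,\mathrm H^1(E,T)$, and the order of $\xi$ is prime to $p$.

On the other hand, $X_L$ is trivial. So $\xi_L$ lies in the image of the connecting homomorphism $(G/T)(L)\to\mathrm H^1(L,T)$, and is killed by a power of $p$. Therefore $\xi_L=0$, and $\xi=0$ by 5.1.1. $\square$

### 5.3. Proof of Theorem 1.3(2)

By 4.1, we may assume that $G$ is smooth and connected, with wound $E$-unipotent radical $R$. The quotient $G/R$ is pseudo-reductive.

Since $[E:E^p]=p$, the structure theorem for pseudo-reductive groups takes the following form ([CGP, Chapters 7, 9 and 10]; see the summary in [Co, §2.3]). There is a central extension of smooth connected affine groups
$$1\to Z\to P\rtimes C\to G/R\to1$$
with $C$ commutative, together with homomorphisms
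$$P\to\mathrm R_{E'/E}(G'),\qquad Z\to\mathrm R_{E''/E}(T').$$
Here $E'$ and $E''$ are finite reduced $E$-algebras, possibly zero, $G'$ is simply connected semisimple, and $T'$ is a torus. Both homomorphisms are bijective on points over $E$, over $L$, and over their separable closures. This is the generalized standard presentation, with the totally non-reduced factor included in $P$ when $p=2$.

We draw three consequences:

- $P$ is perfect, since its group of points over the separable closure is perfect.
- $\mathrm H^1(E,P)=1$, by transfer of the vanishing theorem for simply connected groups over local fields [BT, 4.7].
- The conclusions of 5.1.1 hold for $Z$ over $E$ and $L$, by Shapiro's lemma.

Put $G_1=G\times_{G/R}(P\rtimes C)$. This is a central extension of $G$ by $Z$. The obstruction in $\mathrm H^2(E,Z)$ to lifting $X$ to a $G_1$-torsor vanishes over $L$, and hence over $E$. Any lift is induced over $L$ from a class in $\mathrm H^1(L,Z)=\mathrm H^1(E,Z)$. Twisting by the opposite class gives a lift $X_1$ that has an $L$-point. It suffices to prove that $X_1$ is trivial.

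Consider the exact sequence
$$1\to R\to G_1\to P\rtimes C\to1,$$
and let $P_1$ and $C_1$ be the inverse images of $P$ and $C$.

The $C$-torsor induced by $X_1$ is trivial by 5.2.1. Since $\mathrm H^1(E,P)=1$, the induced $(P\rtimes C)$-torsor is also trivial. So $X_1$ comes from a class $\xi\in\mathrm H^1(E,R)$. As $X_1$ is trivial over $L$, the class $\xi_L$ is that of the fibre of $G_1\to P\rtimes C$ over a point $ac$, with $a\in P(L)$ and $c\in C(L)$.

Let $H\subset P_1$ be the subgroup generated by the $E$-tori. It maps onto the perfect group $P$ [CGP, A.2.11]. It centralizes $R$, because tori act trivially on wound unipotent groups [CGP, B.4.4]. Thus $H\to P$ is a central extension whose kernel is killed by a power of $p$. By 5.1.2, the point $a$ lifts to $P_1(L)$. Consequently $\xi_L$ is also the class of the fibre over $c$, and it becomes trivial in $\mathrm H^1(L,C_1)$.

The centralizer in $C_1$ of a maximal torus contains $R$ and maps onto $C$. That torus is therefore central, and 5.2.1 applies to $C_1$. Hence $\xi$ becomes trivial in $\mathrm H^1(E,C_1)$, and $X_1$ is trivial. $\square$

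### 5.4. Proof of Theorem 1.2

We may assume that $Y$ is affine. Let $\mathcal T$ be the theory of $K$ in the language of rings with a constant for each element of $K$, and let $E\subset L$ be two models of $\mathcal T$.

In each model, the valuation ring is defined by the formula
$$\exists y\ (y^2+y=tx^2).$$
Its complement consists of the $x\ne0$ for which $1/(tx)$ is integral. So the valuation of $L$ extends that of $E$. Both fields are extremal, with uniformizer $t$ and residue field $\mathbb F_q$. In particular, $L/E$ is mild.

Let $y\in Y(E)$. If $X_y(E)=\emptyset$, then $X_y(L)=\emptyset$ by Theorem 1.3(2). The formula "$X_y$ has no rational point" is thus preserved under embeddings between models of $\mathcal T$. By the Łoś–Tarski theorem, it is equivalent modulo $\mathcal T$ to an existential formula. Such a formula defines a diophantine set. $\square$

## 6. Examples and complements

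### 6.1. A henselian defectless field is not enough

Put
$$\Phi=y_0^p-y_0+ty_1^p+\dots+t^{p-1}y_{p-1}^p.$$
Kuhlmann [K1] constructs a henselian defectless field $F$ with uniformizer $t$, residue field $\mathbb F_p$ and value group a $\mathbb Z$-group. It contains an element $a$ that is not a value of $\Phi$ modulo the valuation ring. In a maximal immediate extension, every element is such a value.

By Hensel's lemma, there is then $c\in\mathbb F_p$ for which the torsor $\Phi=a-c$ has a point in that extension. It has none in $F$. So in Theorem 1.3(1), "extremal" cannot be replaced by "henselian and defectless".

### 6.2. Successive extraction of roots need not terminate

Take $\mathcal Q=\mathbb G_a^2$, take $s\in\mathcal O\smallsetminus\{0\}$ with $v(s)$ larger than every integer, and put
$$\chi=(y^p+tz^p-s^{p-1}y)/s^p.$$
The model of Theorem 3.2 is $\operatorname{Spec}\mathcal O[y/s,z/s]$.

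Start from the bounds $v(y),v(z)\ge0$ and repeatedly apply (2.1.1) to the condition $\chi\in\mathcal O$. After $i$ steps, the lower bound obtained is $(1-p^{-i})v(s)$, up to a bounded error. It never reaches $v(s)$. Lemma 3.3.2 supplies the limit of this process, and Lemma 3.3.3 shows that the limit remains valid over $L$.

### 6.3. Arbitrary varieties

The group structure is essential in (3.1.1). It ensures that differentials which are independent at the identity are independent on the whole special fibre. We have no substitute for this on an arbitrary variety. Model completeness and decidability of $K$, and [K2, Open problem 13] in full, remain open.

## References

[An] G. W. Anderson, *An elementary approach to $L$-functions mod $p$*, J. Number Theory 80 (2000).

[ADF] S. Anscombe, P. Dittmann and A. Fehm, *Axiomatizing the existential theory of $\mathbb F_q(\!(t)\!)$*, Algebra Number Theory 17 (2023).

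[AF] S. Anscombe and A. Fehm, *The existential theory of equicharacteristic henselian valued fields*, Algebra Number Theory 10 (2016).

[AK] S. Anscombe and F.-V. Kuhlmann, *Notes on extremal and tame valued fields*, J. Symb. Log. 81 (2016).

[AKP] S. Azgin, F.-V. Kuhlmann and F. Pop, *Characterization of extremal valued fields*, Proc. Amer. Math. Soc. 140 (2012).

[BLR] S. Bosch, W. Lütkebohmert and M. Raynaud, *Néron models*, Springer, 1990.

[BT] F. Bruhat and J. Tits, *Groupes algébriques sur un corps local. Chapitre III*, J. Fac. Sci. Univ. Tokyo 34 (1987).

[Co] B. Conrad, *Finiteness theorems for algebraic groups over function fields*, Compos. Math. 148 (2012).

[CGP] B. Conrad, O. Gabber and G. Prasad, *Pseudo-reductive groups*, 2nd ed., Cambridge University Press, 2015.

[DS] J. Denef and H. Schoutens, *On the decidability of the existential theory of $\mathbb F_p[[t]]$*, Fields Inst. Commun. 33 (2003).

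[DK] L. van den Dries and F.-V. Kuhlmann, *Images of additive polynomials in $\mathbb F_q(\!(t)\!)$ have the optimal approximation property*, Canad. Math. Bull. 45 (2002).

[EGA] A. Grothendieck, *Éléments de géométrie algébrique IV, troisième partie*, Publ. Math. IHÉS 28 (1966).

[GGM] O. Gabber, P. Gille and L. Moret-Bailly, *Fibrés principaux sur les corps valués henséliens*, Algebr. Geom. 1 (2014).

[K1] F.-V. Kuhlmann, *Elementary properties of power series fields over finite fields*, J. Symb. Log. 66 (2001).

[K2] F.-V. Kuhlmann, *Model theory of tame valued fields and beyond: recent developments and open questions*, arXiv:2512.06386.

[Mi] J. S. Milne, *Arithmetic duality theorems*, 2nd ed., 2006.

[PS] A. Perry and S. Schreieder, *Resolution of singularities in large characteristic*, in Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.

[PR] G. Prasad and M. S. Raghunathan, *On the Kneser–Tits problem*, Comment. Math. Helv. 60 (1985).

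[RG] M. Raynaud and L. Gruson, *Critères de platitude et de projectivité*, Invent. Math. 13 (1971).

[Ri] C. Riehm, *The norm 1 group of a $\mathfrak p$-adic division algebra*, Amer. J. Math. 92 (1970).

[Ro] Z. Rosengarten, *Tate duality in positive dimension over function fields*, Mem. Amer. Math. Soc. 290 (2023).
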